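\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title[A short proof of the Dai--Miller theorem]{A short proof of the Dai--Miller theorem on 0-concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Miller proved that if two 0-concordant 2-knots bound punctured rational homology spheres, then these 3-manifolds are spin rational homology cobordant. We give a short proof, in which the cobordism is obtained from one level set of a circle-valued function by surgery on circles. For integer homology spheres, the same construction yields an integer homology cobordism.
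\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A concordance between 2-knots in $S^4$ is a \emph{0-concordance} if its regular levels consist of spheres. This relation is due to Melvin~\cite{melvin}, and its equivalence classes form a monoid $\mathcal{M}_0$ under connected sum. Sunukjian~\cite{sunukjian} showed that $\mathcal{M}_0$ is infinite using the $d$-invariants of Seifert solids. Dai and Miller strengthened his obstruction to the following theorem, which we reprove here.

\begin{theorem}[Dai--Miller {\cite[Theorem 1.1]{daimiller}}]\label{mainthm}
For $i=0,1$, let $Y_i$ be a rational homology sphere such that the punctured manifold $\mathring{Y}_i$ is a Seifert solid for a 2-knot $S_i\subset S^4$. Give $Y_i$ the spin structure that $\mathring{Y}_i$ inherits from $S^4$. If $S_0$ is 0-concordant to $S_1$, then the spin manifolds $Y_0$ and $Y_1$ are spin rational homology cobordant.
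\end{theorem}

The proof in~\cite{daimiller}, which builds on~\cite{sunukjian}, first factors the 0-concordance into two ribbon concordances. It then resolves ribbon singularities to obtain two Seifert solids for the middle knot, and separates them in a finite cyclic cover whose homology is controlled by a theorem of Sumners. The region between them is corrected by 3-handles, and finally by surgery on circles.

We write down a cobordism from $Y_0$ to $Y_1$ directly. On the concordance exterior, suitably capped off, take a circle-valued function $\theta$ which cuts out $Y_0$ and $Y_1$ in the boundary, and a self-indexing Morse function $f$. For a large integer $N$, put
\[
W=\{\theta+Nf\equiv 0 \bmod 1\}.
\]
This is a Seifert hypersurface that winds many times around the concordance, so that it is transverse to the gradient flow of $f$. Away from a 1-dimensional set, the flow embeds $W$ in the infinite cyclic cover of the middle level of $f$. It follows that $b_2(W)=0$, and only the surgery on circles remains. No ribbon concordances, auxiliary Seifert solids, finite covers, or corrections by 3-handles are needed.

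Several ingredients come from earlier work. The count of critical points in Lemma~\ref{middle} is Sunukjian's~\cite{sunukjian2}, and the middle level plays the role of the surgered middle knot of~\cite{sunukjian,daimiller}. Those papers also use the vanishing of the intersection form of a cyclic cover. Levine and Ruberman~\cite{levineruberman} work with the infinite cyclic cover, as we do, and Lemma~\ref{cover} is a standard consequence of Milnor's exact sequence~\cite{milnorcyclic}. Adding a large multiple of a Morse function to a circle-valued function is a familiar device in Morse--Novikov theory; see for instance~\cite{harvey}. The concluding surgery is the one in~\cite{daimiller}. Our contribution is to use this device to produce $W$ and to compute its intersection form.

The construction also gives a refinement which we have not seen stated.

\begin{theorem}\label{integral}
The cobordism in Theorem~\ref{mainthm} can be chosen to be a $\Z/p$-homology cobordism for every prime $p$ not dividing $|H_1(Y_0)|\cdot|H_1(Y_1)|$. In particular, if $Y_0$ and $Y_1$ are integer homology spheres, then they are integer homology cobordant.
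\end{theorem}

Results on the integer homology cobordism group $\Theta^3_{\Z}$ therefore apply to $\mathcal{M}_0$ as they stand. For example, we recover the main application of~\cite{daimiller}, which Joseph~\cite{joseph} has also proved using Alexander ideals.

\begin{corollary}\label{cor}
The $(6k-1)$-twist spun trefoils $K_k$, $k\geq 1$, generate a copy of $(\Z^{\geq 0})^\infty$ in $\mathcal{M}_0$.
\end{corollary}

\begin{proof}
Zeeman~\cite{zeeman} showed that the $n$-twist spin of a knot bounds its punctured $n$-fold cyclic branched cover. Thus $K_k$ bounds a punctured $\Sigma_k=\Sigma(2,3,6k-1)$. If $\#a_kK_k$ is 0-concordant to $\#b_kK_k$, then Theorem~\ref{integral} gives $\sum(a_k-b_k)[\Sigma_k]=0$ in $\Theta^3_{\Z}$. Furuta~\cite{furuta} proved that the $[\Sigma_k]$ are linearly independent, so $a_k=b_k$ for all $k$.
\end{proof}

\section{Background and Definitions}\label{sec:background}

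Manifolds are smooth and oriented. A \emph{2-knot} is an embedded 2-sphere in $S^4$, and a \emph{Seifert solid} for it is a compact 3-manifold in $S^4$ with the knot as oriented boundary. Homology has integer coefficients unless otherwise indicated. We write $h\colon S^4\times I\to I$ for the projection.

\begin{definition}[Melvin~\cite{melvin}]
A \emph{concordance} from $S_0$ to $S_1$ is a properly embedded $C\cong S^2\times I$ in $S^4\times I$ with $\partial C=S_1\times\{1\}\sqcup -S_0\times\{0\}$. As usual, we take $C$ to be a product near its ends. It is a \emph{0-concordance} if $h|_C$ is Morse and each of its regular levels is a disjoint union of 2-spheres.
\end{definition}

We use two textbook facts from Morse theory.

\begin{enumerate}
\item[(A)] \emph{Handles of an exterior}~\cite[Proposition 6.2.1]{gompfstipsicz}. If $C$ is a concordance and $h|_C$ is Morse, then the exterior of $C$ is built from a collar of the exterior of $S_0$ by attaching one $(k+1)$-handle for each index-$k$ critical point of $h|_C$.
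\item[(B)] \emph{Rearrangement}~\cite[Theorems 3.12 and 4.8]{milnorh}. A cobordism with a handle decomposition carries a Morse function $f$, constant on each end, with one index-$k$ critical point for each $k$-handle, such that $f=k$ at every critical point of index $k$.
\end{enumerate}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

Let $C$ be a 0-concordance from $S_0$ to $S_1$. Its normal bundle is trivial, since that of $S_0$ is. Let $E$ be the exterior of $C$ and $E_i$ the exterior of $S_i$. Let $X_i=E_i\cup(B^3\times S^1)$ be the result of surgery on $S_i$. In $X_i$, the Seifert solid $\mathring{Y}_i$ closes up to a copy of $Y_i$ which meets the oriented meridian once positively. Set
\[
Z=(X_0\times[-1,0])\cup_{E_0}E,
\]
where $E$ is glued to $X_0\times\{0\}$. The upper boundary of $Z$ is $E_1\cup\big((C\cup B^3)\times S^1\big)$, which is $X_1$ because $C\cup B^3$ is a ball. So $Z$ is a cobordism from $X_0$ to $X_1$.

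Up to homotopy, $Z$ is $E$ with a 3-cell and a 4-cell attached. Hence the spin structure on $E\subset S^4\times I$ extends over $Z$, and $H_1(Z)=H_1(E)\cong\Z$ is generated by the meridian. The meridian likewise generates each $H_1(X_i)$.

By (A) and (B), there is a Morse function $f\colon Z\to[0,5]$ with $f^{-1}(0)=X_0$ and $f^{-1}(5)=X_1$, whose critical points have index $1,2,3$ or $4$ and lie at height equal to their index. It has $c_k$ critical points of index $k+1$, where $c_k$ is the number of index-$k$ critical points of $h|_C$. Let $X=f^{-1}(5/2)$ be the middle level. The next lemma is the only place where we use the hypothesis on the levels of $C$.

\begin{lemma}\label{middle}
For every field $\F$, we have $H_2(X;\F)=0$.
\end{lemma}

\begin{proof}
Write $C_{\leq u}=C\cap h^{-1}[0,u]$. If $u$ is a regular value, then the level at $u$ consists of spheres, so by Mayer--Vietoris $H_1(C_{\leq u})$ injects into $H_1(C)=0$. For regular values $u<v$ enclosing a single critical value, we therefore have an exact sequence
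\[
0\to H_1(C_{\leq v},C_{\leq u})\to H_0(C_{\leq u})\to H_0(C_{\leq v})\to H_0(C_{\leq v},C_{\leq u})\to 0.
\]
Thus each index-0 point raises the number of components of $C_{\leq u}$ by one, each index-1 point lowers it by one, and nothing else changes it. Since $S_0$ and $C$ are connected, $c_0=c_1$.

Now $X$ is obtained from $X_0$ by surgery on $c_0$ 0-spheres and $c_1$ circles, so
\[
\chi(X)=\chi(X_0)-2c_0+2c_1=0.
\]
On the other hand, $Z$ is obtained from $X\times I$ by attaching 3- and 4-handles on both sides. So $X$ is connected and $H_1(X)\cong H_1(Z)\cong\Z$. Poincar\'e duality gives $\dim H_2(X;\F)=\chi(X)=0$.
\end{proof}

\begin{lemma}\label{cover}
If $\widetilde{X}\to X$ is an infinite cyclic cover, then the intersection form on $H_2(\widetilde{X};\F)$ is zero for every field $\F$.
\end{lemma}

\begin{proof}
Let $t$ generate the deck group. The exact sequence of chain complexes $0\to C_*(\widetilde{X})\xrightarrow{t-1}C_*(\widetilde{X})\to C_*(X)\to 0$ and Lemma~\ref{middle} show that $t-1$ is surjective on $H_2(\widetilde{X};\F)$. For classes $a,b$ in this group, consider the Laurent polynomial
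\[
P(a,b)=\sum_{k\in\Z}(a\cdot t^kb)\,t^{-k}\in\F[t^{\pm1}].
\]
It satisfies $P(a,tb)=tP(a,b)$. Since $b$ is divisible by every power of $t-1$, so is $P(a,b)$. Hence $P(a,b)=0$, and in particular $a\cdot b=0$.
\end{proof}

We come to the main step.

\begin{lemma}\label{level}
There is a compact hypersurface $W\subset Z$ with $\partial W=-Y_0\sqcup Y_1$ whose intersection form is zero over every field $\F$.
\end{lemma}

\begin{proof}
Collapsing a neighborhood of $Y_i$ gives a map $X_i\to\R/\Z$ which has $0$ as a regular value with preimage $Y_i$. Both maps have degree one on the meridian, so their classes come from a single class in $H^1(Z)$. They therefore extend to a smooth map $\theta\colon Z\to\R/\Z$. After a homotopy in small balls, $\theta\equiv 1/2$ near each critical point of $f$.

Let $\xi$ be a gradient-like vector field for $f$. By compactness, for a sufficiently large integer $N$ the function
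\[
g=\theta+Nf\colon Z\to\R/\Z
\]
satisfies $dg(\xi)>0$ except at the critical points of $f$. At these points and on $\partial Z$, the function $f$ is an integer, so $g=\theta$ there. Hence $W=g^{-1}(0)$ misses the critical points, and is a compact oriented hypersurface, transverse to $\xi$, with boundary $-Y_0\sqcup Y_1$.

Let $W^\circ$ be the open set of interior points of $W$ whose flow line meets $X$. Any other interior point lies on the descending manifold of a critical point of index at most 2, or on the ascending manifold of one of index at least 3. These manifolds have dimension at most 2. They are tangent to $\xi$, so they meet $W$ transversely, in dimension at most 1. Since $2+1<4$, general position shows that every class in $H_2(W;\F)$ is represented by a cycle in $W^\circ$.

Now let $\widetilde{Z}\to Z$ be the infinite cyclic cover on which $g$ lifts to $\widetilde{g}\colon\widetilde{Z}\to\R$, and let $\widetilde{X}$ be the preimage of $X$. The projection identifies $\widetilde{g}^{-1}(0)$ with $W$. Following the lifted flow, forwards or backwards, defines a map
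\[
\varphi\colon W^\circ\to\widetilde{X}.
\]
It is an orientation-preserving local diffeomorphism, because both hypersurfaces are positively transverse to the flow. It is injective, because $\widetilde{g}$ increases strictly along nonconstant flow lines and so vanishes at most once on each. Thus $\varphi$ is an open embedding. For 2-cycles $a,b$ in $W^\circ$, Lemma~\ref{cover} gives $a\cdot b=\varphi_*a\cdot\varphi_*b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $W$ as in Lemma~\ref{level}. As a cooriented hypersurface of $Z$, it inherits a spin structure, and on $\mathring{Y}_i\cap E_i$ this is the one induced from $S^4$. Replacing $W$ by the connected sum of its components, we may assume that it is connected. Since $\partial W$ consists of rational homology spheres, the rational intersection form of $W$ is nondegenerate. It is also zero, so $b_2(W)=0$.

Write $H_1(W)=\Z^r\oplus T$ with $T$ finite. Perform surgery on $r$ disjoint circles representing a basis of $\Z^r$, using on each the framing for which the spin structure extends. The result is a spin cobordism $W'$ from $Y_0$ to $Y_1$ with $H_1(W')\cong T$ and $\chi(W')=\chi(W)+2r$.

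For any connected cobordism between two rational homology spheres, duality gives $b_3=b_1+1$, and so
\begin{equation}\label{euler}
\chi=b_2-2b_1.
\end{equation}
Thus $\chi(W)=-2r$ and $\chi(W')=0$. Since $b_1(W')=0$, we get $b_2(W')=0$ and $b_3(W')=1$. Each boundary component is nonzero in $H_3(W';\Q)$, as it meets an arc joining the two ends once. Hence $W'$ is a spin rational homology cobordism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
We use the same $W$ and $W'$. If $Y_0$ and $Y_1$ are $\Z/p$-homology spheres, then the mod $p$ intersection form of $W$ is both nondegenerate and zero, so $H_2(W;\Z/p)=0$. By universal coefficients, $T$ has no $p$-torsion, and so $H_1(W';\Z/p)=0$. Equation~\eqref{euler} holds for mod $p$ Betti numbers as well, and $\chi(W')=0$. As above, it follows that $W'$ is a $\Z/p$-homology cobordism. If this holds for every $p$, then $H_*(W',Y_i)=0$.
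\end{proof}

\begin{remark}
We used only the homology of $S^4$ and its spin structure. The proof therefore applies unchanged to 2-knots in any integer homology 4-sphere, a generalization of Theorem~\ref{mainthm} also noted in~\cite{daimiller}.
\end{remark}

\end{document}
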